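# Response theory for nonautonomous systems without a rate of memory loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatolo and Lucarini proved linear response, uniformly in time, for sequences of transfer operators that lose memory exponentially fast, uniformly in the perturbation. We replace this hypothesis by a necessary and sufficient condition, in a setting where the unperturbed system may lose memory at any speed. We also prove a response theorem of arbitrary order that uses no rate. For sequences of Liverani–Saussol–Vaienti maps, we determine exactly which bounded sequences of exponents, bounded away from zero, admit a uniformly integrable equivariant family. On that whole set the response is $C^\infty$, uniformly in time. The set includes systems whose response series has no summable majorant, and systems in which most maps have no absolutely continuous invariant probability. We deduce quenched and annealed response of all orders for random exponents.

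## 1. Known and new results

### 1.1 Setting and previous work

Let $B_s\subset B_w$ be continuously embedded Banach spaces. Fix a bounded linear functional on $B_s$, called *mass*, with kernel $V_s$. Let $L_n^\varepsilon$, for $n\in\mathbb Z$ and $0\le\varepsilon<\varepsilon_0$, be mass-preserving operators, uniformly bounded on both spaces.

Write $\mathcal B_s,\mathcal B_w,\mathcal V_s$ for the corresponding spaces of bounded two-sided sequences, with supremum norms $\|\cdot\|_s$ and $\|\cdot\|_w$. Put
$$(\mathbb T_\varepsilon v)_n=L^\varepsilon_{n-1}v_{n-1},\qquad \mathbb T=\mathbb T_0 .$$
An *equivariant family* is a fixed point of $\mathbb T_\varepsilon$ whose entries have mass one. Fix an equivariant family $\mu\in\mathcal B_s$ of $\mathbb T$, and set
$$g^\varepsilon=(\mathbb T_\varepsilon\mu-\mu)/\varepsilon\in\mathcal V_s .$$

The main theorem of Galatolo and Lucarini [GL, Theorem 11] assumes:

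- **(G1)** There are equivariant families $\mu^\varepsilon$, bounded in $\mathcal B_s$ uniformly in $\varepsilon$.
- **(G2)** $g^\varepsilon\to g$ in $\mathcal B_s$.
- **(G3)** $\|\mathbb T_\varepsilon^k\|_{\mathcal V_s\to\mathcal V_s}\le Ce^{-ck}$ for some $c>0$ and all $\varepsilon,k$.
- **(C)** $\|\mathbb T_\varepsilon-\mathbb T\|_{\mathcal B_s\to\mathcal B_w}\to0$.
- **(W)** $\|\mathbb T_\varepsilon^kv\|_w\le M\|v\|_w$ for all $\varepsilon,k$ and all $v$ of zero mass.

It concludes that $(\mu^\varepsilon-\mu)/\varepsilon$ is bounded in $\mathcal B_s$ and converges in $\mathcal B_w$ to $\sum_{k\ge0}\mathbb T^kg$.

The other general theorems for operator cocycles that we know also assume a summable rate. Sedro and Rugh [SR] and Crimmins and Nakano [CN] obtain higher-order response under uniform exponential mixing. Dragičević, Giulietti and Sedro [DGiS] allow non-uniform exponential mixing. Dragičević and Hafouta [DH, Theorem 1] obtain first-order response from a rate $k^{-p}$, $p>1$, with random constants. For a summable-rate theorem in the autonomous case, see [G].

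The standard slowly mixing examples are the Liverani–Saussol–Vaienti (LSV) maps [LSV]:
$$T_s(x)=\begin{cases}x\bigl(1+(2x)^s\bigr),&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1,\end{cases}\qquad s>0 .$$
First-order response for one map with $s<1$ is due to Baladi–Todd [BT], Korepanov [K] and Bahsoun–Saussol [BS]. Annealed first-order response for i.i.d. compositions is in [BRS].

The best sequential and quenched results we know are those of Dragičević, González-Tokman and Sedro [DGS]. They are of first order, with all exponents in a compact subset of $(0,1)$. Their Lipschitz stability theorem further assumes exponents below $1/2$, the range in which their memory-loss rate is summable.

### 1.2 First order: an exact criterion

We weaken (G3) and (G2) to:

- **(M)** $\omega_k:=\|\mathbb T^k\|_{\mathcal V_s\to\mathcal B_w}\to0$.
- **(D)** $g^\varepsilon\to g$ in $\mathcal B_w$.

The normalized response to a perturbation that has acted for $N$ steps is
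$$S_N^\varepsilon=\frac{\mathbb T_\varepsilon^N\mu-\mu}{\varepsilon}=\sum_{k<N}\mathbb T_\varepsilon^kg^\varepsilon\in\mathcal V_s .$$
Limits in $(\varepsilon,N)$ are joint limits as $\varepsilon\downarrow0$ and $N\to\infty$. Consider the conditions:

- **(B)** $\sup_{\varepsilon,N}\|S_N^\varepsilon\|_s<\infty$.
- **(T)** $d(\rho):=\limsup_{(\varepsilon,N)}\operatorname{dist}_w\bigl(S_N^\varepsilon,\{v\in\mathcal V_s:\|v\|_s\le\rho\}\bigr)$ tends to $0$ as $\rho\to\infty$.

Call an equivariant family $\mu^\varepsilon\in\mathcal B_s$ a *pullback family* if $(\mathbb T_\varepsilon^N\mu)_n\to\mu_n^\varepsilon$ in $B_w$ for each $n$.

**Theorem 1.** *Assume (M), (C) and (D).*

1. *Suppose that (B) holds, or that (W) and (T) hold. Then $\eta=\sum_{k\ge0}\mathbb T^kg$ converges in $\mathcal B_w$, and $S_N^\varepsilon\to\eta$ in $\mathcal B_w$. For pullback families, $(\mu^\varepsilon-\mu)/\varepsilon\to\eta$ in $\mathcal B_w$.*
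2. *Suppose that (W) holds and pullback families exist. Then $(\mu^\varepsilon-\mu)/\varepsilon$ converges in $\mathcal B_w$ if and only if (T) holds.*

This contains [GL, Theorem 11]. Indeed, suppose that (G3) holds and $g^\varepsilon$ is bounded in $\mathcal B_s$. Then (M) and (B) hold. Moreover, $\mu+\varepsilon\sum_k\mathbb T_\varepsilon^kg^\varepsilon$ is a pullback family and is the only equivariant family in $\mathcal B_s$.

So even in the exponential case, (G1) and (W) can be deleted, and (G2) can be replaced by (D) together with strong boundedness of $g^\varepsilon$. If (G2) does hold, the Neumann series for $\eta$ converges in $\mathcal V_s$, as in [GL].

### 1.3 All orders

We now perturb independently at each time. Let $X_0\supset X_1\supset\dots\supset X_d$, $d\ge2$, be Banach spaces with $\|\cdot\|_0\le\dots\le\|\cdot\|_d$. For $s$ in an open interval $I$, let $L_n(s)$ be an operator bounded on each $X_p$.

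Let $U\subset\ell^\infty(\mathbb Z)$ be an open convex set of sequences with values in $I$, and fix $\nu\in X_d$. For $a\in U$ write
$$L^a_{n,m}=L_{n-1}(a_{n-1})\cdots L_m(a_m),\qquad L^a_{m,m}=\mathrm{Id}.$$
We use the same notation for other products and often omit $a$. Assume, with a constant $H$ independent of $a\in U$ and $m\le n$:

- **(R)** For $0\le i\le p\le d$ and $f\in X_p$, the map $s\mapsto L_n(s)f$ is $C^i$ into $X_{p-i}$. Denote its $i$-th derivative by $L_n^{(i)}(s)f$.
- **(P)** $\|L^a_{n,m}\nu\|_d\le H$, and $\mu_n^a=\lim_{m\to-\infty}L^a_{n,m}\nu$ exists in $X_0$ for each $n$ and $a$.
- **(K)** For $1\le i\le p\le d$ and $f_j\in X_p$,
$$\Bigl\|\sum_{j=m}^{n-1}L^a_{n,j+1}L_j^{(i)}(a_j)f_j\Bigr\|_{p-i}\le H\max_j\|f_j\|_p .$$

No speed or uniformity of convergence is required in (P). The use of a scale of spaces follows Gouëzel and Liverani [GoL].

**Theorem 2.** *Under (R), (P) and (K), the map $a\mapsto\mu^a$ is Fréchet $C^{d-1}$ from $U$ to $\ell^\infty(\mathbb Z;X_0)$, and its derivative of order $d-1$ is Lipschitz. For $k\le d-1$,*
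$$D^k\mu^a_n[b_1,\dots,b_k]=\lim_{m\to-\infty}D^k(L^a_{n,m}\nu)[b_1,\dots,b_k].$$

Proposition 5 below gives a way to check (B) and (K) when the series involved have no summable majorant. Theorems 1 and 2 concern response uniformly in time. They do not subsume the results with random constants in [DGiS, DH].

### 1.4 Intermittent maps

Let $L(s)$ be the transfer operator of $T_s$ on $L^1[0,1]$, with the integral as mass. Put $\theta=x\,\frac{d}{dx}$. Let $X^{r,\gamma}$ be the space of $f\in C^r(0,1]$ with
$$\|f\|_{r,\gamma}=\max_{0\le i\le r}\ \sup_{0<x\le1}x^\gamma|\theta^if(x)|<\infty .$$
On $\mathcal A=\{a\in\ell^\infty(\mathbb Z):\inf_n a_n>0\}$ define the $1$-Lipschitz function
$$\kappa(a)=\inf_{G\ge1}\ \sup_{n}\ \min_{n\le j<n+G}a_j .$$
Thus $\kappa(a)<1$ means that, for some $\beta<1$, exponents at most $\beta$ occur with bounded gaps.

**Theorem 3.** *Let $a\in\mathcal A$.*

1. *If $\kappa(a)<1$, then $h^a_n=\lim_{m\to-\infty}L^a_{n,m}1$ exists in $L^1$. It is the only equivariant family of probability densities that is relatively compact in $L^1$.*
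2. *For every $r\ge1$ and $0<\gamma<1$, the map $a\mapsto h^a$ is Fréchet $C^\infty$ from $\{a\in\mathcal A:\kappa(a)<\gamma\}$ to $\ell^\infty(\mathbb Z;X^{r,\gamma})$. For $k\ge1$, the derivatives $\eta^{(k)}=D^kh^a[b,\dots,b]$ satisfy*
$$\eta_n^{(k)}=\sum_{j<n}L^a_{n,j+1}\sum_{i=1}^k\binom ki b_j^i\,L^{(i)}(a_j)\,\eta_j^{(k-i)},\qquad \eta^{(0)}=h^a. \tag{1}$$
*The series converges in $L^1$, uniformly in $n$.*
3. *If $\kappa(a)\ge1$, there is no uniformly integrable equivariant family of probability densities. The map $a\mapsto h^a\in\ell^\infty(\mathbb Z;L^1)$ has no continuous extension to any point of $\mathcal A$ with $\kappa=1$.*
4. *Let $a_{-1}=1/4$, let $a_n=3/4$ otherwise, and let $L_n^\varepsilon=L(a_n+\varepsilon)$. Then (M), (C), (D) and (B) hold with $B_s=X^{1,\gamma}$, $3/4<\gamma<1$, and $B_w=L^1$. However,*
$$\sum_{k\ge0}\|\mathbb T^kg\|_{\ell^\infty(\mathbb Z;L^1)}=\infty .$$

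Part 2 covers every sequence in a compact subset of $(0,1)$. It also covers, for example, the sequence equal to $0.99$ at every hundredth step and to $10$ otherwise. Part 3 shows that the threshold $\kappa=1$ is sharp.

Part 4 shows that Theorem 1 is strictly stronger than [GL, Theorem 11]. In that example, (G2) and (G3) cannot both hold on any space continuously embedded in $L^1$. No summable uniform rate of decay in $L^1$ holds for the forcing either.

Bounded gaps can be dispensed with if uniformity in time is not required.

**Theorem 4.** *Let $(a_n)$ be a stationary process with values in a compact subset of $(0,\infty)$. Suppose that, for some $\beta_0<1$, the waiting time $\tau=\inf\{k\ge0:a_k\le\beta_0\}$ has finite moments of all orders. Then there is a nonrandom $\rho>0$ with the following properties.*

*Almost surely, for every $n$, the limit $h_n^{a+b}=\lim_{m\to-\infty}L^{a+b}_{n,m}1$ exists in $L^1$ for $\|b\|_\infty<\rho$ and is $C^\infty$ in $b$. For each $k$, $\sup_{\|b\|_\infty<\rho}\|D^kh_0^{a+b}\|$ is bounded by a random variable with finite moments of all orders. The annealed density $\mathbb E\,h_0^{a+\varepsilon}\in L^1$ is $C^\infty$ for $|\varepsilon|<\rho$.*

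The hypothesis holds for every stationary process in a compact subset of $(0,1)$. It also holds for every i.i.d. process in a compact subset of $(0,\infty)$ with $\mathbb P(a_0<1)>0$.

## 2. Proof of Theorem 1

Fix $k$. Telescoping, uniform boundedness of the operators and (C) give
$$\|\mathbb T_\varepsilon^k-\mathbb T^k\|_{\mathcal B_s\to\mathcal B_w}\to0,\qquad\text{so}\qquad \limsup_{\varepsilon\to0}\|\mathbb T_\varepsilon^k\|_{\mathcal V_s\to\mathcal B_w}\le\omega_k. \tag{2}$$
The operators $\mathbb T_\varepsilon^k$ are bounded on $\mathcal B_w$ uniformly in $\varepsilon$. Hence $\mathbb T_\varepsilon^kv\to\mathbb T^kv$ for every $v$ in the $\|\cdot\|_w$-closure of $\mathcal B_s$. By (D), $g$ lies in this closure, and therefore
$$S_k^\varepsilon\to S_k:=\sum_{j<k}\mathbb T^jg\quad\text{in }\mathcal B_w .$$

For $N\ge k$ we have $S_N^\varepsilon=S_k^\varepsilon+\mathbb T_\varepsilon^kS_{N-k}^\varepsilon$. Consequently
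$$e_k:=\limsup_{(\varepsilon,N)}\|S_N^\varepsilon-S_k\|_w=\limsup_{(\varepsilon,N)}\|\mathbb T_\varepsilon^kS_{N-k}^\varepsilon\|_w .$$
If (B) holds with bound $\rho$, then (2) gives $e_k\le\rho\omega_k$. If (W) and (T) hold, approximate $S_{N-k}^\varepsilon$ by an element of the ball of radius $\rho$ in $\mathcal V_s$. This gives $e_k\le\rho\omega_k+Md(\rho)$ for every $\rho$. In both cases $e_k\to0$.

Since $\|S_k-S_l\|_w\le e_k+e_l$, the sequence $S_k$ has a limit $\eta$, and $S_N^\varepsilon\to\eta$.

For pullback families put $\Delta^\varepsilon=(\mu^\varepsilon-\mu)/\varepsilon\in\mathcal V_s$. This is the coordinatewise limit of $S_N^\varepsilon$ as $N\to\infty$. Thus, for every $N_0$,
$$\|\Delta^\varepsilon-\eta\|_w\le\sup_{N\ge N_0}\|S_N^\varepsilon-\eta\|_w ,$$
and $\Delta^\varepsilon\to\eta$. This proves part 1 and sufficiency in part 2.

For necessity, suppose that $\Delta^\varepsilon\to\zeta$ in $\mathcal B_w$. Equivariance gives
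$$S_N^\varepsilon=\Delta^\varepsilon-\mathbb T_\varepsilon^N\Delta^\varepsilon .$$
Fix $\varepsilon'>0$ and $k$. For $N\ge k$, (W) yields
$$\|\mathbb T_\varepsilon^N\Delta^\varepsilon\|_w\le M\|\Delta^\varepsilon-\Delta^{\varepsilon'}\|_w+M\|\mathbb T_\varepsilon^k\Delta^{\varepsilon'}\|_w .$$
By (2), the joint upper limit is at most $M\|\zeta-\Delta^{\varepsilon'}\|_w+M\omega_k\|\Delta^{\varepsilon'}\|_s$. Letting $k\to\infty$ and then $\varepsilon'\to0$ shows that $S_N^\varepsilon\to\zeta$. Hence $d(\rho)\le\|\zeta-\Delta^{\varepsilon'}\|_w$ whenever $\rho\ge\|\Delta^{\varepsilon'}\|_s$. This proves (T). ∎

## 3. Proof of Theorem 2

**Finite compositions.** By (R) and the Banach–Steinhaus theorem, the operators $L_n^{(i)}(s):X_p\to X_{p-i}$ are bounded, locally uniformly in $s$. So $(s,f)\mapsto L_n^{(i)}(s)f$ is jointly continuous.

The function $\Phi_{n,m}(a)=L^a_{n,m}\nu$ depends on finitely many variables, each occurring in one factor. Its partial derivatives of order $k\le d$ are obtained by differentiating the factors, and they are continuous with values in $X_{d-k}$. In particular, $\Phi_{n,m}$ is $C^d$ into $X_0$.

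Fix $m$ and $\|b\|_\infty\le1$, and put $y_n^{(k)}=D^k\Phi_{n,m}(a)[b,\dots,b]$. For $k\ge1$, we have $y_m^{(k)}=0$, and Leibniz's rule gives
$$y_{n+1}^{(k)}=L_n(a_n)y_n^{(k)}+\sum_{i=1}^k\binom ki b_n^i\,L_n^{(i)}(a_n)\,y_n^{(k-i)}. \tag{3}$$
Let $Y_k=\sup_{n\ge m}\|y_n^{(k)}\|_{d-k}$. Then $Y_0\le H$. Solving (3) and using (K) with $p=d-k+i$ gives
$$Y_k\le H\sum_{i=1}^k\binom kiY_{k-i}.$$
By induction and polarization, the multilinear norms with values in $X_0$ satisfy
$$\|D^k\Phi_{n,m}(a)\|\le H'\qquad(0\le k\le d), \tag{4}$$
where $H'$ is a polynomial in $H$ depending only on $d$.

**Passage to the limit.** For $k\le d-2$ and $a,a+b\in U$, Taylor's formula and (4) give
$$\bigl\|D^k\Phi_{n,m}(a+b)-D^k\Phi_{n,m}(a)-D^{k+1}\Phi_{n,m}(a)[b,\cdot\,]\bigr\|\le H'\|b\|_\infty^2 . \tag{5}$$

Suppose that $D^k\Phi_{n,m}(a)[b_1,\dots,b_k]$ converges as $m\to-\infty$, for all $a$ and all $b_1,\dots,b_k$. This is true for $k=0$ by (P). Replace $b$ by $sb$ in (5) and divide by $s$. Then $D^{k+1}\Phi_{n,m}(a)[b,b_1,\dots,b_k]$ is within $O(s)$ of a convergent sequence, uniformly in $m$. As $s>0$ is arbitrarily small, it is a Cauchy sequence.

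Thus the limits exist for all $k\le d-1$. By (4), they define bounded multilinear maps into $\ell^\infty(\mathbb Z;X_0)$. Inequality (5) passes to the limit with a constant independent of $n$, so these maps are the successive Fréchet derivatives of $\mu^a$. The $H'$-Lipschitz bound for $D^{d-1}\Phi_{n,m}$ also passes to the limit. ∎

**Example (arbitrarily slow memory loss).** Let $P_n(s)$ be Markov operators on $L^1$ of a probability space, with $P_n(s)f\ge c\int f$ for $f\ge0$ and some $c>0$. Assume that they are $C^d$ in operator norm, with uniformly bounded derivatives. Put
$$L_n(s)=(1-\delta_n)\mathrm{Id}+\delta_nP_n(s),\qquad 0\le\delta_n\le1,\qquad \sum_{n<0}\delta_n=\infty .$$
On functions of zero mass, $L_n(s)$ has norm at most $1-c\delta_n$. Its derivatives have norm $O(\delta_n)$ and take values of zero mass. By telescoping,
$$\sum_{j<n}\delta_j\prod_{j<k<n}(1-c\delta_k)\le1/c .$$
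So Theorem 2 applies with $\nu=1$ and all $X_p=L^1$, however slowly $\sum\delta_n$ diverges.

## 4. A criterion for bounded response sums

The next proposition, in the spirit of renewal theory, reduces (B) and (K) to estimates for one part of the transfer operator.

**Proposition 5.** *Let $Z\subset X$ be Banach spaces with $\|\cdot\|_X\le\|\cdot\|_Z$. Let mass be a functional of norm at most $H$ on $X$, and let $\nu\in Z$ have mass one. Let $L_n=A_n+R_n$ be mass-preserving operators on $X$. Suppose that:*

- **(S1)** $\|\nu\|_Z$, $\|L_n\nu\|_Z$ *and* $\|R_n\|_{X\to Z}$ *are at most $H$.*
- **(S2)** $\bigl\|\sum_{j=m}^{n-1}A_{n,j+1}f_j\bigr\|_X\le H\max_j\|f_j\|_Z$ *for all $f_j\in Z$.*
- **(S3)** $\bigl\|\sum_{j=m}^{n-1}R_nL_{n,j+1}f_j\bigr\|_Z\le H\max_j\|f_j\|_Z$ *for all $f_j\in Z$ of zero mass.*

*Then, for all $e_j\in X$ of zero mass,*
$$\sup_{n\ge m}\Bigl\|\sum_{j=m}^{n-1}L_{n,j+1}e_j\Bigr\|_X\le H'\sup_{n\ge m}\Bigl\|\sum_{j=m}^{n-1}A_{n,j+1}e_j\Bigr\|_X ,$$
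*where $H'$ is a universal polynomial in $H$.*

The forcing $e_j$ need not belong to $Z$, which is the only space on which any mixing is assumed. Exponential memory loss corresponds to the special case $A_n=0$, $Z=X$.

*Proof.* Call the sums on the left $v_n$ and those on the right $u_n$. We may assume $\sup_n\|u_n\|_X\le1$. In this proof, "bounded" means bounded by a universal polynomial in $H$.

Let $c_n$ be the mass of $u_n$, and put $z_n=v_n-u_n+c_n\nu$. Then $z_m=0$, every $z_n$ has zero mass, and
$$z_{n+1}=L_nz_n+f_n,\qquad f_n=R_nu_n-c_nL_n\nu+c_{n+1}\nu .$$
This equation shows that $f_n$ has zero mass. By (S1), $f_n$ is bounded in $Z$. By (S3), so is $R_nz_n$. Hence $R_nv_n=R_nz_n+R_nu_n-c_nR_n\nu$ is bounded in $Z$. Finally,
$$v_{n+1}-u_{n+1}=A_n(v_n-u_n)+R_nv_n ,$$
so (S2) bounds $v_n-u_n$ in $X$. ∎

## 5. Estimates for LSV maps

Fix $0<a_-\le\beta<1\le a_+$ and $r\ge1$. Call a time $n$ *good* if $a_n\le\beta$. For an integer $G\ge2$, let $\mathcal P_G$ be the set of sequences in $[a_-,a_+]$ for which any $G$ consecutive times include a good one.

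Constants $c,C>0$ and implied constants may depend on $a_\pm$, $\beta$, and the orders and weights under discussion. They do not depend on $G$, the sequence, the times or $x$. We write $C_G$ for a constant of the form $G^C$. This polynomial dependence is needed only for Theorem 4.

### 5.1 Formulas

Let $\psi_s:[0,1]\to[0,\frac12]$ be the left inverse branch of $T_s$. Then $L(s)=A(s)+R$, where
$$A(s)f=\psi_s'\cdot f\circ\psi_s,\qquad Rf(x)=\tfrac12f\bigl(\tfrac{1+x}2\bigr).$$
For $s\in[a_-,a_+]$ put
$$y=\psi_s(x),\quad t=(2y)^s,\quad \ell=-\log(2y),\quad J=\psi_s'(x)=\frac1{1+(1+s)t},\quad q=(1+t)J .$$
Since $x=(1+t)y$ and $q=1-stJ$,
$$x^s\le t\le\min\{1,(2x)^s\},\qquad 0\le\ell\le|\log x|,\qquad c\le J\le1,\qquad q\le1-ct. \tag{6}$$
Implicit differentiation gives
$$\theta\log y=-\theta\ell=q,\qquad \theta t=stq,\qquad \partial_s\log y=-\partial_s\ell=Jt\ell,\qquad \partial_st=-qt\ell .$$

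Let $\mathcal F_j$ consist of the expressions $tP(\ell)$, where $P$ is a polynomial of degree at most $j$ with coefficients smooth in $(t,s)\in[0,1]\times[a_-,a_+]$. The identities above show that $\theta\mathcal F_j\subset\mathcal F_j$ and $\partial_s\mathcal F_j\subset\mathcal F_{j+1}$. They also give $\theta J,\theta q\in\mathcal F_0$ and $\partial_sJ,\partial_s\log y\in\mathcal F_1$. By induction,
$$\theta^iA(s)f=Jq^i\,(\theta^if)(y)+\sum_{l<i}O(t)\,(\theta^lf)(y), \tag{7}$$
$$\theta^i\partial_s^jL(s)f=\sum_{l\le i+j}O\bigl(t(1+\ell)^j\bigr)\,(\theta^lf)(y)\qquad(j\ge1). \tag{8}$$
For the right branch, the chain rule gives
$$\theta^iRf=\Bigl(\frac x{1+x}\Bigr)^iR\theta^if+\sum_{l<i}O(1)\,R\theta^lf . \tag{9}$$
We will also use Bernoulli's inequality in the form
$$(1+t)^{-\xi}\le1-\xi t/2\qquad(0\le\xi,t\le1). \tag{10}$$

Given $a$, write $L_n,A_n,t_n(x)$ for the objects with $s=a_n$. By (8), the perturbation at time $n$ carries the factor $t_n(x)$. The next lemma uses the fact that $A_n$ contracts weighted norms by an amount of the same order.

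### 5.2 The left branch

**Lemma 6.** *Let $a\in\mathcal P_G$ and $\beta\le\gamma<1$. Suppose that $u_{n+1}=A_nu_n+e_n$ for $n\ge m$, that $\|u_m\|_{r,\gamma}\le1$, and that*
$$x^\gamma|\theta^ie_n(x)|\le t_n(x)+x^\beta\qquad(0\le i\le r).$$
*Then $\|u_n\|_{r,\gamma}\le C_G$. The condition on $e_n$ holds in particular if $\|e_n\|_{r,0}\le1$.*

*Proof.* We bound $U_n(x)=x^\gamma|\theta^iu_n(x)|$ by induction on $i$. By (10),
$$(x/y)^\gamma Jq^i\le(1+t)^{\gamma-1}\le1-c_1t,\qquad c_1=(1-\gamma)/2 .$$
So (7) and the bounds on lower derivatives give
$$U_{n+1}(x)\le\bigl(1-c_1t_n(x)\bigr)U_n(\psi_{a_n}x)+C_G\bigl(t_n(x)+x^\beta\bigr).$$

Fix $n$ and $x_n=x$. For $m\le j<n$ put
$$x_j=\psi_{a_j}(x_{j+1}),\qquad \delta_j=t_j(x_{j+1}),\qquad \pi_j=\prod_{j<k<n}(1-c_1\delta_k).$$
Iterating the inequality gives
$$U_n(x)\le1+C_G\sum_{j=m}^{n-1}(\delta_j+x_{j+1}^\beta)\pi_j .$$
The sum $\sum_j c_1\delta_j\pi_j$ telescopes and is at most $1$.

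For $j\le n-G$, choose a good time $j'\in[j,j+G)$. Both $x_j$ and $\pi_j$ increase with $j$, so (6) gives
$$x_{j+1}^\beta\pi_j\le x_{j'+1}^\beta\pi_{j'}\le\delta_{j'}\pi_{j'} .$$
Each $j'$ is used at most $G$ times, and fewer than $G$ indices $j$ remain. Hence $\sum_jx_{j+1}^\beta\pi_j\le G/c_1+G$. ∎

### 5.3 Memory loss

Cones of the following type appear in [BT, BK].

**Lemma 7.** *There are $1=K_0\le K_1\le\dots\le K_r$ and $c_0>0$, depending only on $r$ and $a_\pm$, such that every $f$ in the convex cone*
$$\mathcal C=\{f\in C^r(0,1]\cap L^1:\ |\theta^if|\le K_if\ \text{ for }0\le i\le r\}$$
*has the following properties.*

(a) *$f(x)\le\max\{x/x',x'/x\}^{K_1}f(x')$ for all $x,x'$. Also $Rf\ge4c_0f(1)$ and $\|Rf\|_{r,0}\le C\int f$.*

(b) *$L(s)f-\sigma\in\mathcal C$ for $s\in[a_-,a_+]$ and every constant $0\le\sigma\le c_0f(1)$.*

*Proof.* For $i\ge1$, formulas (6), (7) and (9) give
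$$|\theta^iA(s)f|\le\Bigl((1-ct)K_i+Ct\sum_{l<i}K_l\Bigr)A(s)f,\qquad |\theta^iRf|\le\Bigl(\frac{K_i}2+C\sum_{l<i}K_l\Bigr)Rf ,$$
with $c,C$ independent of the $K_l$. Choose the $K_i$ successively so large that the two brackets are at most $K_i$ and $\frac34K_i$.

The first inequality in (a) follows from $|\theta f|\le K_1f$ by Gronwall's lemma. It implies the other two, with $c_0=2^{-K_1-3}$.

In (b) we have $Rf-\sigma\ge\frac34Rf$. Thus both $Rf-\sigma$ and $A(s)f$ belong to $\mathcal C$. ∎

For exponents below one, sharper rates than the following are known [KL1, KL2]. We need to allow larger exponents and to control the dependence on $G$. The proof adapts the drift-and-coupling method for subgeometric Markov chains; see [DFMS].

**Lemma 8.** *There is $\lambda=\lambda(\beta)>0$ such that, for $a\in\mathcal P_G$, $v$ of zero mass and $0<\gamma<1$,*
$$\|L_{n,m}v\|_{L^1}+\|RL_{n,m}v\|_{r,0}\le C_G(1+n-m)^{-1-\lambda}\|v\|_{r,0}, \tag{11}$$
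$$\|L_{n,m}v\|_{L^1}\le C_G(1+n-m)^{\gamma-1}\|v\|_{1,\gamma}. \tag{12}$$

*Proof.* **Coupling.** Let $\|v\|_{r,0}\le1$. Both $f_m=2+v$ and $\tilde f_m=2$ lie in $\mathcal C$. Define
$$\sigma_n=c_0\min\{f_n(1),\tilde f_n(1)\},\qquad f_{n+1}=L_nf_n-\sigma_n,\qquad \tilde f_{n+1}=L_n\tilde f_n-\sigma_n .$$
These are bounded functions in $\mathcal C$, and $f_n-\tilde f_n=L_{n,m}v$. They have a common positive mass $M_n$, with $M_{n+1}=M_n-\sigma_n$. By Lemma 7(a), the left side of (11) is at most $CM_n$.

**Drift.** Put $Q_n(\xi)=\int x^{-\xi}(f_n+\tilde f_n)$, so that $M_n\le Q_n(\xi)$ for $0\le\xi<1$. Let $\beta<\xi<1$. For $f\in\mathcal C$, a change of variables, (10) and Lemma 7(a) give
$$\int x^{-\xi}L(s)f=\int_0^{1/2}(T_sy)^{-\xi}f(y)\,dy+\int x^{-\xi}Rf\le\int_0^1y^{-\xi}\Bigl(1-\frac\xi2y^s\Bigr)f(y)\,dy+C\int f .$$
Let $n_0<n_1<\cdots$ be the good times that are at least $m$. Summing over $n_k\le n<n_{k+1}$, we obtain, with some $C_1\ge1$,
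$$Q_{n_{k+1}}(\xi)\le Q_{n_k}(\xi)-\frac\xi2Q_{n_k}(\xi-\beta)+C_1GM_{n_k}. \tag{13}$$
Summing over $m\le n<n_0$ gives $Q_{n_0}(\xi)\le C_G$.

Take whichever of $f_n,\tilde f_n$ is smaller at $1$, and split its integral at $\delta\in(0,1)$. Lemma 7(a) gives
$$M_n\le\delta^{\xi-\beta}Q_n(\xi-\beta)+\delta^{-K_1}\sigma_n/c_0 .$$
Choose $\delta$ so that $C_1G\delta^{\xi-\beta}=\xi/4$. Put $\Lambda=C_1G\delta^{-K_1}/c_0\le C_G$ and
$$E_k(\xi)=Q_{n_k}(\xi)+\Lambda M_{n_k}.$$
Since $\sigma_{n_k}\le M_{n_k}-M_{n_{k+1}}$, inequality (13) yields
$$E_{k+1}(\xi)\le E_k(\xi)-\frac\xi4Q_{n_k}(\xi-\beta),\qquad E_0(\xi)\le C_G. \tag{14}$$

**Decay.** Fix $\beta<\xi<\xi'<1$, and put $\lambda=(\xi'-\xi)/\beta$ and $E_k=E_k(\xi)$. Applying (14) with $\xi'$ gives $Q_{n_k}(\xi')\le C_G$. Since $(1+\lambda)\xi=\xi'+\lambda(\xi-\beta)$, Hölder's inequality gives
$$E_k^{1+1/\lambda}\le C_GQ_{n_k}(\xi)^{1+1/\lambda}\le C_GQ_{n_k}(\xi')^{1/\lambda}Q_{n_k}(\xi-\beta)\le C_G(E_k-E_{k+1}).$$
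By convexity of $E\mapsto E^{-1/\lambda}$, it follows that $E_{k+1}^{-1/\lambda}-E_k^{-1/\lambda}\ge1/C_G$. Hence $E_k\le C_Gk^{-\lambda}$ for $k\ge1$. Using (14) once more,
$$kM_{n_{2k}}\le\sum_{i=k}^{2k-1}Q_{n_i}(\xi-\beta)\le\frac4\xi E_k\le C_Gk^{-\lambda}.$$
Since $M_n$ decreases and $n_{2k}\le m+(2k+1)G$, this proves (11).

**Singular data.** Let $\|v\|_{1,\gamma}\le1$ and $k=1+n-m$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$\tilde v(x)=\chi(kx)v(x)-\int_0^1\chi(ku)v(u)\,du .$$
Then $\|v-\tilde v\|_{L^1}\le Ck^{\gamma-1}$ and $\|\tilde v\|_{1,0}\le Ck^\gamma$. Apply (11) to $\tilde v$ and $L^1$ contraction to $v-\tilde v$. This gives (12). ∎

### 5.4 Bounded response sums

**Lemma 9.** *Let $a\in\mathcal P_G$ and $\beta\le\gamma<1$. Suppose that each $e_j$ has zero mass and that $x^\gamma|\theta^ie_j(x)|\le t_j(x)$ for $0\le i\le r$. Then*
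$$\Bigl\|\sum_{j=m}^{n-1}L_{n,j+1}e_j\Bigr\|_{r,\gamma}\le C_G .$$

*Proof.* Apply Proposition 5 with $X=X^{r,\gamma}$, $Z=X^{r,0}$, $\nu=1$ and $H=C_G$. Formulas (7) and (9) give (S1), Lemma 6 gives (S2), and summing (11) gives (S3). Lemma 6 also bounds $\sum_jA_{n,j+1}e_j$ by $C_G$. ∎

## 6. Proof of Theorem 3

If $\kappa(a)<\gamma<1$, choose $\beta\in(\kappa(a),\gamma)$. For suitable $a_\pm$ and $G$, an open ball $U$ about $a$ lies in $\mathcal P_G$. The estimates in parts 1 and 2 hold on any open ball contained in $\mathcal P_G$.

### Part 1

By Lemma 7, $L_{n,m}1\in\mathcal C$ and $\|RL_{n,m}1\|_{r,0}\le C$. Apply Lemma 6 with weight $\beta$, $u_n=L_{n,m}1$ and $e_n=Ru_n$. For every $r$ this gives
$$\|L_{n,m}1\|_{r,\beta}\le C_G. \tag{15}$$
For $m'\le m\le n$, apply (12) to $L_{m,m'}1-1$:
$$\|L_{n,m'}1-L_{n,m}1\|_{L^1}\le C_G(1+n-m)^{\beta-1}. \tag{16}$$
So $h_n=h_n^a$ exists and is an equivariant family of probability densities.

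By the Arzelà–Ascoli theorem, bounded subsets of $X^{r+1,\beta}$ are relatively compact in $X^{r,\gamma}$. Hence the convergence also holds in $X^{r,\gamma}$, the $h_n$ satisfy the bound (15), and $\{h_n\}$ is relatively compact in $L^1$.

Let $(f_n)$ be another relatively compact equivariant family, and let $\delta>0$. There is a finite set of polynomials of zero mass such that each $f_m-h_m$ is within $\delta$ of one of them in $L^1$. Letting $m\to-\infty$ in $f_n-h_n=L_{n,m}(f_m-h_m)$ and using (11) gives $\|f_n-h_n\|_{L^1}\le\delta$. Thus $f_n=h_n$.

### Part 2

Fix $d\ge2$ and weights $\gamma=\gamma_0>\gamma_1>\dots>\gamma_d>\beta$. Let $X_p$ be the closed subspace of $X^{r+p,\gamma_p}$ on which $x^{\gamma_p}\theta^lf(x)\to0$ as $x\to0$, for all $l\le r+p$. We check the hypotheses of Theorem 2 with $\nu=1$.

*(R).* By (7) and (9), $L(s)$ is bounded on $X_p$. Let $f\in X_p$, $0\le j\le i\le p$ and $l\le r+p-i$. The function
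$$(s,x)\mapsto x^{\gamma_{p-i}}\theta^l\partial_s^jL(s)f(x)$$
is continuous. Since $t(1+\ell)^j$ is bounded, (7)–(9) show that it tends to $0$ as $x\to0$, uniformly in $s$. It is therefore uniformly continuous on $[a_-,a_+]\times(0,1]$. This gives (R).

*(P).* This follows from (15) and the convergence proved in part 1.

*(K).* Let $1\le i\le p$ and $\|f_j\|_{X_p}\le1$. The function $e_j=L^{(i)}(a_j)f_j$ has zero mass, because the mass of $L(s)f_j$ is independent of $s$. By (6) and (8), for $l\le r+p-i$,
$$x^{\gamma_{p-i}}|\theta^le_j(x)|\le C\,t_j(x)\,(1+|\log x|)^i\,x^{\gamma_{p-i}-\gamma_p}\le C\,t_j(x).$$
Lemma 9 now gives (K) with $H=C_G$.

As $d$ is arbitrary, Theorem 2 proves smoothness. For later use, note that (4) gives, for every $k$,
$$\|D^k(L^a_{n,m}1)\|\le C_G\qquad(a\in U), \tag{17}$$
with values in $X^{r,\gamma}$, and hence in $L^1$.

To prove (1), let $m\to-\infty$ in (3). This is legitimate because the derivatives converge in every $X^{r,\gamma}$ with $\beta<\gamma<1$. So $\eta^{(k)}$ satisfies (3). Iterating from time $m$ gives the partial sum of (1) over $m\le j<n$, with remainder $L_{n,m}\eta_m^{(k)}$. For $k\ge1$, the functions $\eta_m^{(k)}$ have zero mass and are bounded in $X^{1,\gamma}$. By (12), the remainder tends to $0$ in $L^1$, uniformly as $n-m\to\infty$.

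### Part 3

Choose $a_\pm$ enclosing $a$. Lemma 7 remains available, since it does not involve good times.

Suppose that $(f_n)$ is a uniformly integrable equivariant family of probability densities. Choose $H,\delta>0$ such that $\int(f_n-H)_+\le\frac14$ and $\int_0^\delta f_n\le\frac14$ for all $n$. Positivity gives
$$f_n\le H\,L_{n,m}1+L_{n,m}(f_m-H)_+ ,\qquad\text{so}\qquad \int_\delta^1L_{n,m}1\ge\frac1{2H}.$$
By Lemma 7(a), there is $c_2>0$ with $RL_{n,m}1\ge c_2$ for all $m\le n$. Integrating the identity
$$L_{n,m}1=A_{n,m}1+\sum_{j=m}^{n-1}A_{n,j+1}RL_{j,m}1$$
therefore gives
$$1\ge c_2\sum_{j=m}^{n-1}\psi_{a_{j+1}}\circ\dots\circ\psi_{a_{n-1}}(1).$$

If $\kappa(a)\ge1$, then for every $s<1$ and every $k$ there are $k$ consecutive times at which $a_j\ge s$. Since $\psi_s(x)$ increases in both $s$ and $x$, it follows that $\sum_{i<k}\psi_s^i(1)\le1/c_2$. Letting $s\uparrow1$ and then $k\to\infty$ gives $\sum_i\psi_1^i(1)<\infty$. But $1/\psi_1(x)\le1/x+2$, so $\psi_1^i(1)\ge1/(2i+1)$. This is a contradiction.

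Finally, suppose that $a^{(j)}\to a\in\mathcal A$, that $\kappa(a^{(j)})<1$, and that $h^{a^{(j)}}$ converges in $\ell^\infty(\mathbb Z;L^1)$. The limit is uniformly integrable. It is equivariant for $a$, because $(s,f)\mapsto L(s)f$ is continuous into $L^1$. Hence $\kappa(a)<1$.

### Part 4

Take $3/4<\beta<\gamma$ and $\mu=h^a$. Choose $\varepsilon_0$ with $3/4+\varepsilon_0\le\beta$ and $\varepsilon_0<\gamma-\beta$.

Hypothesis (M) follows from (12). By (8), $\|\partial_s^jL(s)f\|_{L^1}\le C\|f\|_{j,\gamma}$ for $j=1,2$. Together with (15), this gives (C) and (D), with $g_{n+1}=L'(a_n)h_n$. For $i\le1$, (6) and (8) give
$$x^\gamma|\theta^ig^\varepsilon_{n+1}|\le Cx^{a_n+\gamma-\beta}(1+|\log x|)\le Cx^{a_n+\varepsilon}.$$
Lemma 9, applied to the sequence $a+\varepsilon$, gives (B).

It remains to prove divergence. Write $L,A,\psi$ for the objects with $s=3/4$. Then $h=h_{-1}=\lim_kL^k1$ is an $L$-invariant density in $\mathcal C$. Put
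$$v_k=L^kL'(1/4)h=(\mathbb T^kg)_k .$$
It suffices to show that $\sum_k\|v_k\|_{L^1}=\infty$.

Integrating $h=Ah+Rh$ over $[0,x]$ gives $\int_{\psi x}^xh\ge cx$. Since $x-\psi x\le Cx^{7/4}$ and $\psi x\ge x/2$, Lemma 7(a) implies $h(x)\ge cx^{-3/4}$. With $y,J,t,\ell$ evaluated at $s=1/4$, it follows that
$$\int_0^xv_0=\partial_s\Big|_{s=1/4}\int_0^{\psi_s(x)}h=h(y)\,yJt\ell\ge cx^{1/2}\qquad(0<x\le\tfrac12).$$
Also, $(\psi x)^{-3/4}-x^{-3/4}$ lies between two positive constants. Hence $x_k=\psi^k(1)\asymp k^{-4/3}$.

Suppose that $\sum_k\|v_k\|_{L^1}<\infty$. The terms are nonincreasing, so $\|v_k\|_{L^1}\le C/(k+1)$. Lemma 9, with a single nonzero forcing term, shows that the $v_k$ are bounded in $X^{1,\gamma}$. They are thus uniformly Lipschitz on $[\frac12,1]$, and
$$\sup|Rv_k|\le C\|v_k\|_{L^1}^{1/2}\le C(k+1)^{-1/2}.$$
Integrate $v_k=A^kv_0+\sum_{j<k}A^{k-1-j}Rv_j$ over $[0,x_k]$:
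$$\|v_k\|_{L^1}\ge\int_0^{x_{2k}}v_0-x_k\sum_{j<k}\sup|Rv_j|\ge ck^{-2/3}-Ck^{-5/6}.$$
This contradicts $\|v_k\|_{L^1}=O(1/k)$. ∎

## 7. Proof of Theorem 4

Choose $\rho>0$ so that $\beta=\beta_0+2\rho<1$ and $2\rho$ is smaller than a positive lower bound for the process. Let $\tau_j$ be the waiting time from time $j$, and put
$$G_l=2+\max_{-2^{l+1}\le j<0}\tau_j .$$
Bounding a maximum by a sum and using stationarity, we obtain, for every $p\ge1$,
$$\|G_l\|_{L^p(\mathbb P)}\le C_p\,2^{l/p}. \tag{18}$$

For $\|b\|_\infty<2\rho$ and $l\ge0$, set
$$\Phi_l(b)=L^{a+b}_{0,-2^l}1,\qquad \Psi_l=\Phi_{l+1}-\Phi_l .$$
The function $\Psi_l$ involves only times in $[-2^{l+1},0)$. Replace $a_n$ by $\beta_0$ at all other times. The ball of radius $2\rho$ about the resulting sequence lies in $\mathcal P_{G_l}$, with nonrandom $a_\pm$. So (16) and (17) give, with values in $L^1$,
$$\|\Psi_l(b)\|\le G_l^{C}\,2^{-(1-\beta)l},\qquad \|D^k\Psi_l(b)\|\le G_l^{C_k}. \tag{19}$$

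We interpolate between these bounds by Landau's argument. Taylor's formula gives
$$\|D^{k+1}\Psi_l(b)\|\le\frac2s\sup\|D^k\Psi_l\|+s\sup\|D^{k+2}\Psi_l\| ,$$
where the suprema are over the closed ball of radius $s$ about $b$. Put $\epsilon_k=(1-\beta)2^{-k}$ and take $s=\rho\,2^{-k-1}2^{-\epsilon_{k+1}l}$. Induction on $k$, using (19), yields nonrandom constants $C_k'$ such that
$$\|D^k\Psi_l(b)\|\le G_l^{C_k'}\,2^{-\epsilon_kl}\qquad\text{for }\|b\|_\infty<\rho(1+2^{-k}).$$

Since $p$ in (18) is arbitrary, $\sum_lG_l^{C_k'}2^{-\epsilon_kl}$ has finite moments of all orders. Thus, almost surely, $\Phi_0+\sum_l\Psi_l$ converges with all derivatives, uniformly on $\|b\|_\infty<\rho$. Its derivatives satisfy the stated moment bounds.

For $2^l\le-m\le2^{l+1}$, (16) also gives
$$\|L^{a+b}_{0,m}1-\Phi_l(b)\|_{L^1}\le G_l^C2^{-(1-\beta)l}.$$
So the full pullback limit exists and equals this sum. Other times $n$ follow by stationarity. The moment bounds allow differentiation under the expectation any number of times, which proves the annealed statement. ∎
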